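\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\qed}{\hfill\rule{0.5em}{0.8em}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\qed\par\medskip}
\newcommand{\case}[1]{\par\bigskip\noindent{\bf Case #1.} }

\title{{\large \bf Few exponents $4$ suffice in the graph polynomial\\ of a planar graph}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the graph polynomial of an $n$-vertex planar graph, and more generally of an $n$-vertex $K_5$-minor-free graph, has a non-vanishing monomial in which all exponents are at most $4$ and fewer than $3n/8$ exponents equal $4$. The previous bound for planar graphs was $n/2$. The constant $3/8$ cannot be lowered below $2/7$ for planar graphs, or below $1/3$ for $K_5$-minor-free graphs.
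\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with a linear order on its vertices. Its {\em graph polynomial} is
$$P_G=\prod_{uv\in E(G),\ u<v}(x_v-x_u).$$
An {\em index function} of $G$ is a map $\eta:V(G)\to\{0,1,2,\ldots\}$, and $c_{G,\eta}$ stands for the coefficient of $x^\eta=\prod_v x_v^{\eta(v)}$ in $P_G$. Alon and Tarsi \cite{AT} proved that if $c_{G,\eta}\ne0$, then $G$ can be properly coloured from any lists $L(v)$ with $|L(v)|>\eta(v)$. Schauz \cite{Sch} extended this to online list colouring. The {\em Alon-Tarsi number} $AT(G)$ is the least $k$ for which some $\eta$ with all values below $k$ has $c_{G,\eta}\neq0$.

Planar graphs are $5$-choosable by a theorem of Thomassen \cite{TH}. Zhu \cite{Zhu} strengthened this to $AT(G)\le5$, and Abe, Kim and Ozeki \cite{AKO} obtained the same bound for $K_5$-minor-free graphs. Since planar graphs need not be $4$-choosable \cite{Voigt}, the exponent $4$ cannot be avoided, and one may ask how often it has to occur. Grytczuk and Zhu \cite{GZ} showed that for an $n$-vertex planar graph, fewer than $n/2$ occurrences suffice. To our knowledge this bound has not been improved. (For correspondence colouring, Dvo\v{r}\'ak and Smith-Roberge \cite{DS} recently found a set of at least $0.06n$ vertices on which four colours suffice.) In this paper we lower the bound to $3n/8$.

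\begin{theorem}\label{thm-main}
If $G$ is a planar graph, or more generally a $K_5$-minor-free graph, with $n\ge1$ vertices, then there is an index function $\eta\le4$ with $c_{G,\eta}\ne0$ that takes the value $4$ at fewer than $3n/8$ vertices.
\end{theorem}

Call a set $X\subseteq V(G)$ {\em sufficient} if $G$ is colourable from all lists that have size $5$ on $X$ and size $4$ elsewhere. The vertices with $\eta(v)=4$ in Theorem \ref{thm-main} form a sufficient set, also in the online setting. The next result limits any further improvement, even for list colouring.

\begin{theorem}\label{thm-lower}
For infinitely many $n$, there is an $n$-vertex planar graph whose sufficient sets all have size at least $2n/7-151$. For infinitely many $n$, there is an $n$-vertex $K_5$-minor-free graph whose sufficient sets all have size at least $n/3-125$.
\end{theorem}

So the best constant lies between $2/7$ and $3/8$ for planar graphs, and between $1/3$ and $3/8$ for $K_5$-minor-free graphs. We expect the lower bounds to be the true values, but have not been able to prove this.

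Our proof uses the Schnyder wood without anticlockwise cycles, which Kozik and Podkanowicz \cite{KP} identified as the structure behind the proofs in \cite{TH} and \cite{Zhu}. The argument of \cite{GZ} can be run along each of its three trees, and it spends at most one exponent $4$ for each non-leaf of the tree. We average over the three trees, and show that most directed faces allow one exponent $4$ to be saved.

\section{A proof of Theorem \ref{thm-main}}

\begin{definition}
Let $K$ be a complete subgraph of $G$. An index function $\eta$ is {\em nice} for $(G,K)$ if
\begin{itemize}
\item $c_{G-E(K),\eta}\ne0$, $\eta=0$ on $K$, and $\eta\le4$;
\item at most $\frac38|V(G)-V(K)|$ vertices $v$ have $\eta(v)=4$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm-tri}
If $G$ is a plane triangulation with boundary triangle $K$, then $(G,K)$ has a nice index function.
\end{theorem}

\begin{observation}\label{obs}
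\mbox{}
\begin{enumerate}
\item If $\eta$ is the out-degree function of an acyclic orientation of $G$, then $c_{G,\eta}\ne0$.
\item If $H$ is a spanning subgraph of $G$ and $c_{G,\eta}\ne0$, then $c_{H,\eta'}\ne0$ for some $\eta'\le\eta$.
\item If $H_1,H_2$ are edge-disjoint graphs with index functions $\eta_1,\eta_2$, and $\eta_2=0$ on $V(H_1)\cap V(H_2)$, then $c_{H_1\cup H_2,\eta_1+\eta_2}=\pm c_{H_1,\eta_1}c_{H_2,\eta_2}$.
\end{enumerate}
\end{observation}

Here (1) holds because an acyclic orientation is determined by its out-degrees, (2) because $P_H$ divides $P_G$, and (3) because $P_{H_2}$ is homogeneous.

We first derive Theorem \ref{thm-main} from Theorem \ref{thm-tri}, using clique-sums as in \cite{AKO}. We may assume that $n\ge4$ and, by (2), that $G$ is edge-maximal without a $K_5$-minor. By Wagner's theorem \cite{Wag}, $G$ is obtained from plane triangulations and copies of the cubic Wagner graph by repeatedly pasting along edges and triangles. We claim that for a graph $G$ built in this way, $(G,K)$ has a nice index function whenever $K$ is an edge or a triangle.

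For the Wagner graph this follows from (1). For a triangulation and a triangle $K$, apply Theorem \ref{thm-tri} to both sides of $K$ and use (3). For a triangulation and an edge $K$, extend $K$ to a triangle and give its third vertex the value $2$. If $G$ is pasted from $G_1\supseteq K$ and $G_2$ along $K'$, add nice index functions for $(G_1,K)$ and $(G_2,K')$. This proves the claim. Taking $K$ to be an edge and restoring it by (3), we obtain Theorem \ref{thm-main}.

\bigskip
From now on $G$ is a plane triangulation with boundary $K$ and with $k\ge1$ interior vertices. Colours are taken from $\mathbb Z_3$. Whenever a colour $i$ is fixed, we call $i,i+1,i+2$ {\em red}, {\em blue} and {\em green}. A {\em Schnyder wood} is an orientation and colouring of $G-E(K)$ with the following properties, where for an arc $u\to v$ of colour $i$ we call $u$ an {\em $i$-child} of $v$, and $v$ an {\em $i$-parent} of $u$. Boundary vertices have no parents. Each interior vertex has one parent of each colour, and its neighbours appear clockwise in the order
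\begin{equation}\label{rot}
\begin{array}{c}
\text{blue parent, red children, green parent,}\\
\text{blue children, red parent, green children.}
\end{array}
\end{equation}
This condition does not depend on $i$. The children of one colour are always listed clockwise. We use two known facts.
\begin{itemize}
\item In a Schnyder wood, the arcs of each colour form a tree that contains all interior vertices and is directed towards its own boundary vertex. Reversing the arcs of any one colour gives an acyclic digraph (Schnyder \cite{Schn}).
\item $G$ has a Schnyder wood in which all directed cycles are clockwise (see \cite{Brehm,Fel}).
\end{itemize}
Fix a Schnyder wood of the latter kind.

\begin{observation}\label{obs-local}
For each choice of the red colour, the following hold.
\begin{enumerate}
\item If $y,y'$ are consecutive blue children of a vertex, in this order, and $y$ has no green child, then $y$ is the first red child of $y'$.
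\item If the last green child $y$ of an interior vertex $g$ has no red child, then $g,y$ are consecutive blue children of a vertex, in this order.
\item If an arc leaving $v$ along a directed face is blue, then the arc entering $v$ along this face comes from the first red child of $v$.
\end{enumerate}
\end{observation}

All three are read off from (\ref{rot}). In (1), the edge $yy'$ comes just before the blue parent at $y$, and just after the blue parent at $y'$. In (2), the blue parent of $g$ is the neighbour of $y$ just before $g$. In (3), the face is clockwise, so the entering arc comes just after the leaving arc.

A {\em corner} of colour $i$ is a pair $(v,i)$, where $v$ is an interior vertex with an $i$-child. A directed face is called a {\em vortex}. By (3), a vortex has the form $z_1\to z_2\to z_3\to z_1$, where $z_{i-1}$ is the first $i$-child of $z_i$. The three corners $(z_i,i)$ are its {\em cyclic corners}. Different vortices have different cyclic corners.

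Let $T$ be a vortex, fix $i$, and write $s=z_i$, $b=z_{i+1}$ and $g=z_{i-1}$. Let $y_1=b,y_2,\ldots,y_m$ be the green children of $g$. By (1), with the colours shifted, if $h<m$ and $y_h$ has no red child, then $y_h$ is the first blue child of $y_{h+1}$.

\begin{definition}\label{def-link}
If some $y_l$ has a red child, take the least such $l$. Then $T$ has a {\em link} of colour $i$, which {\em starts} at $(s,i)$ and {\em serves} $(y_l,i)$. The link is {\em direct} if $l=1$, and {\em indirect} otherwise. If no $y_l$ has a red child, then $(y_2,i+1),\ldots,(y_m,i+1)$ are {\em side corners} of $T$.
\end{definition}

A corner is served by at most one link, as $s$ is the next vertex with a red child on the path of first blue children from $y_l$. A side corner $(y_h,i+1)$ is not cyclic, since the face $y_hy_{h-1}g$ is not directed. It belongs to only one vortex, since it determines the cyclic corner $(g,i-1)$.

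If $T$ has no link of any colour, then $z_i$ has no $(i-1)$-child, for every $i$. In this case we write $j_i$ for the number of $i$-children of $z_i$, so $T$ has $j_{i+1}-1$ side corners of colour $i$.

\begin{definition}\label{def-good}
A vortex $T$ is {\em good for $i$} if it has no link, the corner $(z_i,i)$ is not served, and one of the following holds:
\begin{itemize}
\item[(A)] $j_{i+1}>\min\{j_i,2\}$.
\item[(B)] $j_i\le2$ and $z_{i-1}$ has an $i$-child.
\item[(C)] $z_{i-1}$ has exactly one $i$-child, and no link starts at $(z_{i-1},i)$.
\item[(D)] $j_1=j_2=j_3=2$, the vertices of $T$ have degree $5$, and the side corner of $T$ of colour $i$ is not served.
\end{itemize}
\end{definition}

Let $C_i$ be the number of corners of colour $i$, let $L_i$ be the number of links of colour $i$, and let $N_i$ be the number of vortices that are good for $i$. The next lemma is proved in Section \ref{sec-alg}.

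\begin{lemma}\label{lem-alg}
For each colour $i$, there is an index function $\eta\le4$ with $c_{G-E(K),\eta}\ne0$ and $\eta=0$ on $K$ that takes the value $4$ at most $C_i-L_i-N_i$ times.
\end{lemma}

\begin{lemma}\label{lem-count}
If no face of $G$ has three interior vertices of degree $4$, then $\sum_i(C_i-L_i-N_i)\le9k/8$.
\end{lemma}

\begin{proof}
Let $C=\sum_iC_i$ and $L=\sum_iL_i$. Let $\Delta$, $R$ and $L'$ be the numbers of vortices, side corners and indirect links, respectively.

By (\ref{rot}), there are $3k-C$ angles formed by two outgoing arcs. Each of the $2k+1$ inner faces contains exactly one such angle, except that a vortex contains none. This gives the identity of Bonichon, Le Sa\"ec and Mosbah \cite{BLM}:
\begin{equation}\label{eq-C}
C=k+\Delta-1.
\end{equation}
At least $C-k$ corners $(v,i)$ have the property that $(v,i-1)$ is a corner too. The cyclic ones among them correspond to the $L-L'$ direct links, and none of them is a side corner. Counting the corners that are not cyclic, we get $C-3\Delta\ge R+(C-k)-(L-L')$, that is,
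\begin{equation}\label{eq-k}
k\ge3\Delta-L+L'+R.
\end{equation}

Call a vortex {\em bad} if it has no link and is good for no colour. Let $B$ be the number of bad vortices, and $N$ the number of vortices that are good for some colour. Let $S$ be $L$ minus the number of vortices having a link. Then $\Delta-L-N=B-S$. We show that
\begin{equation}\label{eq-B}
5B\le2L+L'+R+5S.
\end{equation}
Give charge $2$ to each direct link and charge $3$ to each indirect link. Give each vortex charge $1$ for each of its side corners, and a further $5(h-1)$ if it has $h\ge2$ links. The total is the right side of (\ref{eq-B}). Each vortex with links divides its charge equally among them. Now each link has charge at least $3$, unless it is direct and its vortex has no other link and no side corner. Next, a link that serves a cyclic corner or a side corner of a bad vortex sends all its charge to that vortex. Let $T=z_1z_2z_3$ be a bad vortex.

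If all three cyclic corners of $T$ are served, then $T$ receives at least $6$.

If one or two are served, choose $i$ such that $(z_{i-1},i-1)$ is served and $(z_i,i)$ is not. Then $z_{i-1}$ has an $i$-child. As (B) fails, $j_i\ge3$, so $T$ has at least two side corners. Suppose the link serving $(z_{i-1},i-1)$ has charge less than $3$, and let $T'$ be its vortex. The link is direct, so $(z_{i-1},i)$ is a cyclic corner of $T'$. As $T'$ has no other link and no side corner, no link starts at this corner and $z_{i-1}$ has only one $i$-child. Then (C) holds for $T$, a contradiction. So $T$ ends with at least $2+3=5$.

If none is served, then the failure of (A) for all $i$ gives $j_1=j_2=j_3\le2$. The failure of (B) then shows that each $z_i$ has only $i$-children, so it has degree $3+j_i$. By hypothesis $j_i=2$. As (D) fails, all three side corners of $T$ are served, and $T$ receives at least $6$.

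This proves (\ref{eq-B}). Together with (\ref{eq-k}), it gives
$$8(\Delta-L-N)\le3(\Delta-L)+5(B-S)\le3\Delta-L+L'+R\le k.$$
As $\sum_iN_i\ge N$, the lemma follows from (\ref{eq-C}).
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-tri}.}
Let $G$ be a counterexample with the fewest vertices. Clearly $G\ne K$. Suppose a face has three interior vertices of degree $4$. Their other neighbours form a triangle, and deleting the three vertices leaves a triangulation $G'$ with boundary $K$. The nine deleted edges have an acyclic orientation in which the deleted vertices have out-degrees $2,3,4$. As $1\le\frac38\cdot3$, Observation \ref{obs} extends a nice index function for $(G',K)$ to one for $(G,K)$, a contradiction. So Lemma \ref{lem-count} applies, and $C_i-L_i-N_i\le3k/8$ for some $i$. Now Lemma \ref{lem-alg} gives a nice index function for $(G,K)$. \qed

\section{A proof of Lemma \ref{lem-alg}}\label{sec-alg}

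Fix the red colour $i$. List the interior vertices as $v_1,\ldots,v_k$ in the preorder of the blue tree, visiting children clockwise (at the root, starting from the outer face). In particular, a vertex with blue children is immediately followed by the first of them. The next property of this order is well known (cf.\ \cite{CLL}).

\begin{claim}\label{cl-order}
Let $z$ be the green or red parent of $v$, and assume $z$ is interior. Then neither of $v,z$ is a blue ancestor of the other. Moreover, $z$ precedes $v$ if it is the green parent, and follows $v$ if it is the red parent.
\end{claim}

\begin{proof}
The first statement follows from Schnyder's acyclicity property. So $vz$ and the blue paths from $v$ and $z$ to their nearest common ancestor form a cycle. By acyclicity again, the path of the third colour from $v$ to the boundary meets this cycle only at $v$, and hence lies outside it. By (\ref{rot}), the interior of the cycle is on the right of the blue path from $v$ if $z$ is the green parent, and on the left otherwise. At the common ancestor, the branch of $z$ therefore comes before that of $v$ in the first case, and after it in the second.
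\end{proof}

Let $D_j$ be the digraph induced by $v_1,\ldots,v_j$. A vertex of $D_j$ is {\em open} if its red parent is not in $D_j$.

\begin{claim}\label{cl-cycle}
A directed cycle of $D_j$ does not enter an open vertex by a green arc. If it enters an open vertex by a red arc, then it leaves by the blue arc.
\end{claim}

\begin{proof}
The red path from an open vertex avoids the rest of $D_j$, so it lies outside the cycle. As the cycle is clockwise, on turning clockwise from the entering arc we meet the red parent before the leaving arc. Now use (\ref{rot}).
\end{proof}

We write $v$ for the variable $x_v$, and set the variables of boundary vertices to $0$. Let
$$W_j=\prod_{u\to v\text{ in }D_j}\Bigl(1-\frac vu\Bigr).$$
Then $P_{G-E(K)}=\pm v_1^3\cdots v_k^3\,W_k$. A function $\delta:V(D_j)\to\mathbb Z$ is {\em balanced} if it has sum $0$ on each strong component of $D_j$. It is {\em admissible} if in addition
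\begin{itemize}
\item $x^\delta$ has a non-zero coefficient in $W_j$;
\item $\delta\le1$, and $\delta(v)\le0$ for each open vertex $v$.
\end{itemize}
The {\em cost} of $\delta$ is $\sum_v\max\{0,-\delta(v)\}$. If $\delta$ is admissible for $D_k$, then its cost equals the number of vertices at which $\eta=3+\delta$ takes the value $4$. So we need an admissible function for $D_k$ of cost at most $C_i-L_i-N_i$.

We build it by adding the vertices in order, starting from $W_0=1$. Functions are extended by $0$ to new vertices, which keeps them balanced. We write $1_v$ for the indicator function of $v$. For the current $j$ and $\delta$, let $\varphi(f)$ be the coefficient of $x^\delta$ in $fW_j$. Thus $\varphi(1)\ne0$.

Call an interior vertex {\em heavy} if it has a red child, and {\em light} otherwise. A heavy vertex is {\em served} if its red corner is. Let $\sigma_v=\sum_u1/u$, summed over the red children $u$ of $v$. If $v=v_{j+1}$ has green parent $a$ and blue parent $w$, then Claim \ref{cl-order} gives
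\begin{equation}\label{eq-step}
W_{j+1}=W_j\Bigl(1-\frac av\Bigr)\Bigl(1-\frac wv\Bigr)\prod_{u\text{ a red child of }v}\Bigl(1-\frac vu\Bigr).
\end{equation}

\begin{claim}\label{cl-rules}
Let $\delta$ be balanced on $D_j$, and let $v,a,w$ be as in (\ref{eq-step}).
\begin{enumerate}
\item If no arc of $D_j$ leaves a set $Z\subseteq V(D_j)$, and a Laurent monomial $f$ has positive total degree in the variables of $Z$, then $\varphi(f)=0$. In particular, $\varphi(y/z)\ne0$ only if $y$ reaches $z$ in $D_j$.
\item Suppose $\delta'(z)\le\delta(z)$ for each $z\in V(D_j)$ that does not reach a red child of $v$ in $D_j$. Then the factor $1-a/v$ may be omitted from (\ref{eq-step}) when computing the coefficient of $x^{\delta'}$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) The set $Z$ is a union of strong components, so $\delta$ has sum $0$ on $Z$. But each monomial of $W_j$ has non-negative total degree in $Z$.

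(2) We may assume $a$ is interior. Let $Z$ be the set of vertices that $a$ reaches in $D_j$. By Claim \ref{cl-cycle}, applied to $v$ in $D_{j+1}$, it contains no red child of $v$. So the sum of $\delta'$ on $Z$ is at most $0$, whereas each term of (\ref{eq-step}) that uses $a/v$ has positive total degree in $Z$.
\end{proof}

Without $1-a/v$, the new factors in (\ref{eq-step}) have coefficient $-w$ at $v^{-1}$ and coefficient $1+w\sigma_v$ at $v^0$. In Cases 1--5 below we use Claim \ref{cl-rules}(2) for every heavy vertex $v$ that is added. This is allowed because, among the vertices preceding $v$, we raise $\delta$ only at vertices that reach a red child of $v$.

For a light vertex $v$ we keep both factors. Taking the coefficient of $v^0$ in $fW_{j+1}$, where $f$ is a polynomial in $v$ of degree at most $2$, amounts to replacing
\begin{equation}\label{eq-light}
v\ \text{ by }-(a+w),\qquad v^2\ \text{ by }aw.
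\end{equation}
Hence if the last vertices added are light vertices $y_h,\ldots,y_1$ with a common green parent $g$, and $y_1\to\cdots\to y_h\to w$ is a blue path, then eliminating them replaces $y_1$ by
\begin{equation}\label{eq-path}
\ell=w\ \text{ if $h$ is even},\qquad \ell=-g-w\ \text{ if $h$ is odd}.
\end{equation}

For each vortex that is good for $i$, choose one of the conditions (A)--(D) that it satisfies, and call it the {\em type} of the vortex. Cases 2--6 treat certain blocks of vertices attached to vortices, in the notation of Definition \ref{def-link}. We check afterwards that these blocks are disjoint. Every other vertex is added as in Case 1, which is the step used in \cite{Zhu} and \cite{GZ}.

\case{1} An ordinary vertex $v$ with blue parent $w$.

If $v$ is light, keep $\delta$. If $v$ is heavy, then $\delta$ has coefficient $\varphi(1+w\sigma_v)$, and for each red child $u$ of $v$, the function $\delta+1_u-1_v$ has coefficient $-\varphi(w/u)$. These numbers add up to $\varphi(1)$, so one of them is non-zero, and we take the corresponding function. It is admissible: $u$ was open, and if $\varphi(w/u)\ne0$, then $w$ reaches $u$, so $u$ and $v$ lie in one strong component. The cost rises by at most $1$, and only if $v$ gets the value $-1$.

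\case{2} A vertex $t=y_l$, served by a red link starting at $s$, has just been added with $\delta(t)=-1$.

The next vertices are $y_{l-1},\ldots,y_1,s$. Add them and take $\delta+1_t-1_s$. By (\ref{eq-path}), its coefficient is $-\varphi(1)$ or $\varphi(1+g/t)$. Before $s$ is added, $g$ is open, so it does not reach its green child $t$ by Claim \ref{cl-cycle}. Thus $\varphi(g/t)=0$, and the coefficient is non-zero. The directed cycle $s\,y_1\cdots y_l\,g$ shows that the new function is balanced. The cost is unchanged.

\case{3} A vortex of type (A).

Add the consecutive vertices $b,s$. The vertex $b$ is light, with green parent $g$. Let $e$ be its blue parent, and let $U$ be the set of red children of $s$ other than $g$. By (\ref{eq-light}), the function $\delta+1_g-1_b$ has coefficient
$$\varphi\Bigl(\frac{-(g+e)+ge\sigma_s}{g}\Bigr)=-\varphi(1)+\sum_{u\in U}\varphi(e/u).$$
For $u\in U$, the function $\delta+1_g+1_u-2\cdot1_b$ has coefficient $\varphi(e/u)$. One of these coefficients is non-zero. The corresponding function is admissible, since $g$ and $u$ were open, $sbg$ is a directed cycle, and $\varphi(e/u)\ne0$ puts $u$ in the strong component of this cycle. Now $\delta(b)=-q$ with $1\le q\le\min\{j_i,2\}$, and the cost has risen by at most $q$.

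By (A), the list of blue children of $b$ begins with $s,r_1,\ldots,r_q$. As the vortex has no link, each of these is a red child of the next, and the $(r_h,i)$ are side corners. When the turn of $r_h$ comes, add it and take $\delta+1_b-1_{r_h}$. The directed cycle $b\,g\,s\,r_1\cdots r_h$ shows that this function is balanced and that Claim \ref{cl-rules}(2) applies. So its coefficient is $-\varphi(1)$. The red parent of $b$ comes after all blue children of $b$ by Claim \ref{cl-order}, so no other step raises $\delta(b)$ in the meantime. Hence these $q$ steps preserve admissibility and leave the cost unchanged.

\bigskip
In the remaining cases $g$ has no blue child and $y_1,\ldots,y_m$ are light, because the vortex has no link. By Observation \ref{obs-local}(2), the vertices $g,y_m,\ldots,y_1,s$ are consecutive in our order. Let $c$ be the green parent of $g$, and $d$ its blue parent. By Observation \ref{obs-local}(1), if $s$ has a second red child, then this child is $c$.

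\case{4} A vortex of type (B), where $g$ has just been added with $\delta(g)=-1$.

Add $y_m,\ldots,y_1,s$. By (\ref{eq-light}) and (\ref{eq-path}), eliminating the $y_h$ replaces $b=y_1$ by a linear form $\ell$, and $b^2$ by $-g(g+\ell)$. So the functions $\delta$, $\delta+1_g-1_s$ and $\delta+1_g-1_b$ have coefficients
$$\varphi(1+\ell\sigma_s),\qquad-\varphi(\ell/g),\qquad\varphi\bigl(\ell/g-(g+\ell)\sigma_s\bigr).$$
If $j_i=1$, then $\sigma_s=1/g$ and the first two add up to $\varphi(1)$. If $j_i=2$, then $\sigma_s=1/g+1/c$ and the three add up to $-\varphi(g/c)$. As we check below, $g$ was added in Case 1 or Case 2. So $\varphi(1)$ comes only from the term $-d/g$ of the factors introduced with $g$. On the other hand, $\varphi(g/c)$ requires the power $g^{-2}$, and so comes only from the term $cd/g^2$. Hence $-\varphi(g/c)=\varphi(1)$.

In both cases one of the three functions has a non-zero coefficient. It is admissible, and the cost is unchanged.

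\case{5} A vortex of type (C).

Let $u$ be the only red child of $g$, and let $\varphi$ refer to the moment before $g$ is added. If $\varphi(1+d/u)\ne0$, add $g$ with the value $0$ and continue as in Case 1.

Otherwise add $g,y_m,\ldots,y_1,s$ and take $\delta+1_g-1_s$. Let $W$ be the product $W_j$ with $v_j=g$. By (\ref{eq-path}), the coefficient we need is, up to sign, that of $x^{\delta+1_g}$ in $dW$ or in $(g+d)W$. Here $gW$ contributes $\varphi(1+d/u)=0$, and $dW$ contributes $-\varphi(d/u)=\varphi(1)\ne0$. As $g$ is no longer open and lies on a directed cycle with $s$, the function is admissible. The cost rises by $1$.

\case{6} A vortex of type (D).

Let $e=y_2$, let $r$ be the second blue child of $b$, and let $a,a'$ be the green parents of $s,r$. The vertex $s$ has no blue child and is a red child of $r$. So $g,e,b,s,r$ are consecutive, and we add them together. By Claim \ref{cl-cycle}, neither $a$ nor $a'$ is among them. The new factors form the product $FM$, where
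\begin{align*}
F={}&\Bigl(1-\frac ge\Bigr)\Bigl(1-\frac de\Bigr)\Bigl(1-\frac eb\Bigr)\cdot
\Bigl(1-\frac gb\Bigr)\Bigl(1-\frac bs\Bigr)\Bigl(1-\frac br\Bigr)\\
&\cdot\Bigl(1-\frac cg\Bigr)\Bigl(1-\frac dg\Bigr)\Bigl(1-\frac sg\Bigr)\cdot
\Bigl(1-\frac as\Bigr)\Bigl(1-\frac rs\Bigr)\Bigl(1-\frac sc\Bigr),\\
M={}&\Bigl(1-\frac{a'}r\Bigr)\prod_{u\in U}\Bigl(1-\frac ru\Bigr),
\end{align*}
and $U$ is the set of red children of $r$ other than $s$. By Claim \ref{cl-order}, $e,b\notin U$.

For a Laurent monomial $\mu$ in $g,e,b,s$, let $F_\mu$ be its coefficient in $F$. We eliminate $e,b,g,s$ in turn, using the four groups of three factors. The coefficient of $e^0$ in the first group is $1+(g+d)/b$. After multiplying by the second group, the coefficients of $b^0$ and $b^{-1}$ are
$$1-\frac ds-\frac dr-\frac{g(g+d)}{rs}\qquad\text{and}\qquad d+g(g+d)\Bigl(\frac1s+\frac1r\Bigr).$$
The product of $g(g+d)$ and the third group has coefficient $cs-d^2$ at $g^0$, and $-(c+s)$ at $g^1$. The last group then gives
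\begin{align*}
crF_{s/b}&=ac+c^2+d^2-dr,& crF_s&=c+d-r,\\
crF_{g/s}&=c^2-ar,& crF_g&=a+r.
\end{align*}
Therefore
\begin{equation}\label{eq-D}
F_{s/b}+cF_s-dF_s-cF_g-2F_{g/s}=2\Bigl(\frac ac-1\Bigr).
\end{equation}
Multiply by $MW_j$, where $v_{j+1}=g$, and take the coefficient of $x^\delta$. The right side becomes
$$2\varphi\Bigl(\Bigl(\frac ac-1\Bigr)\Bigl(1+\sum_{u\in U}\frac{a'}u\Bigr)\Bigr).$$
By Claim \ref{cl-cycle}, neither $a$ nor $a'$ reaches $c$ in $D_j$, and $a'$ reaches no vertex of $U$. So $\varphi(a/c)=\varphi(a'/u)=\varphi(aa'/(cu))=0$ by Claim \ref{cl-rules}(1), where for the last term $Z$ consists of the vertices reached from $a$ or $a'$. Thus the right side is $-2\varphi(1)\ne0$. By the left side of (\ref{eq-D}), one of
$$\delta+1_s-1_b,\quad\delta+1_s-1_c,\quad\delta+1_s-1_d,\quad\delta+1_g-1_c,\quad\delta+1_g-1_s$$
has a non-zero coefficient (the third is absent if $d$ is a boundary vertex). The vertices $s,b,g,c$ form a directed cycle. In the third case $d$ lies in its strong component, because $g\to d$ is an arc and $d$ reaches $s$ by Claim \ref{cl-rules}(1). As $s$ and $g$ are no longer open, the function is admissible. The cost rises by at most $1$.

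\bigskip
We now check that the cases do not interfere with each other. A light vertex $y_h$ in a block determines its vortex, since following first blue children from $y_h$ to the next heavy vertex leads to $s$. The only other light vertex in a block is the vertex $g$ of Case 6, which has no blue child and has red parent $s$. The heavy vertices involved are of three mutually exclusive kinds:
\begin{itemize}
\item a vertex $s$, whose red corner is cyclic, and which has no green child unless a link starts at this corner;
\item a vertex $r$ or $r_h$, whose red corner is a side corner, and which has no green child;
\item the vertex $g$ of Case 5, which has a green child, and at whose red corner no link starts.
\end{itemize}
Each of them determines its vortex, so the blocks are disjoint. A served vertex has a blue child, so by Definition \ref{def-good} it is added in Case 1, in Case 2, or as some $r_h$ in Case 3. The vertex $g$ of a vortex of type (B) has a green child and has red parent $s$, so it is added in Case 1 or Case 2. In particular, both get the value $0$ or $-1$ when they are added.

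Finally, we charge the cost to the $C_i$ heavy vertices. In Case 1, charge $1$ to $v$ if it gets the value $-1$. In Case 2, move the charge of $t$ to $s$. In Case 3, charge $1$ to each of $r_1,\ldots,r_q$. Charge $1$ to $s$ in the second part of Case 5, and also in Case 6. The total charge is at least the final cost, and no vertex has charge more than $1$.

All $L_i$ served vertices end with charge $0$. Moreover, each vortex that is good for $i$ provides a heavy vertex that is not served and has charge $0$: the vertex $s$ for type (A), one of $s,g$ for type (B), $g$ for type (C), and $r$ for type (D). These $N_i$ vertices are distinct, because among them the vertices $g$ are those with a green child, the vertices $s$ have cyclic red corners, the vertices $r$ do not, and each determines its vortex. So the final cost is at most $C_i-L_i-N_i$. \qed

\section{A proof of Theorem \ref{thm-lower}}

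We use a gadget familiar from constructions of planar graphs that are not $4$-choosable. A {\em filling} of a triangle $abc$ is a new triangle $xyz$, with $x$ joined to $a,b$, with $y$ joined to $b,c$, and with $z$ joined to $c,a$. Given a set $X$, the filling is {\em free} if $x,y,z\notin X$. A free filling can exclude any one proper colouring $(\alpha,\beta,\gamma)$ of $abc$: give $x,y,z$ the colours $\{\alpha,\beta\}$, $\{\beta,\gamma\}$, $\{\gamma,\alpha\}$, together with the same two further colours.

Take a triangle with $m$ fillings. This graph has $n=3m+3$ vertices and, as a clique-sum of octahedra, has no $K_5$-minor. The triangle has at most $125$ colourings from its lists. So a sufficient set leaves at most $124$ fillings free, and has size at least $m-124=n/3-125$.

For the planar example, join two vertices $u,v$ to all vertices of a path $w_0w_1\cdots w_m$, and fill each of the triangles $uw_{h-1}w_h$ and $vw_{h-1}w_h$. Then $n=7m+3$. Let $X$ be a set of vertices. For $1\le h\le m$, let $n_h$ be the number of vertices of $X$ among $w_h$ and the two fillings at $w_{h-1}w_h$, and let $f_h$ be the number of these fillings that are free. Give $u,v$ disjoint lists avoiding $\{1,2,3\}$, and fix a colouring $(\alpha,\beta)$ of $(u,v)$. We claim that if
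\begin{equation}\label{eq-int}
\sum_{h=p+1}^q(2-n_h)\ge3,
\end{equation}
then suitable lists on $w_p,\ldots,w_q$ and on the fillings between them exclude $(\alpha,\beta)$.

The list of $w_h$ will be $\{\alpha,\beta\}\cup A_h$, where $A_h\subseteq\{1,2,3\}$ has size $3$ if $w_h\in X$ and size $2$ otherwise. We define sets $S_h\subseteq A_h$ that contain all colours $w_h$ can take, starting with $S_p=A_p$. Given a non-empty $S_{h-1}$, choose $A_h$ to meet it in as many colours as possible. Each free filling excludes one pair of colours for $(w_{h-1},w_h)$. So we can rule out $\min\{|A_h|,1+f_h\}$ colours of $w_h$ if $|S_{h-1}|=1$, we can rule out $f_h$ colours if $|S_{h-1}|=2$, and we can rule out one colour if $|S_{h-1}|=3$ and $f_h=2$. In all cases,
$$|S_h|\le\max\{0,|S_{h-1}|+|A_h|-f_h-2\}\le\max\{0,|S_{h-1}|+n_h-2\}.$$
By (\ref{eq-int}) some $S_h$ is empty, as claimed.

Suppose $|X|\le2m-150$, so that $\sum_{h=1}^m(2-n_h)\ge150$. Starting with $p=0$, repeatedly take the least $q$ satisfying (\ref{eq-int}) and replace $p$ by $q+1$. Each round uses at most $6$ of this sum, so we find $25$ disjoint subpaths satisfying (\ref{eq-int}). Together they exclude all colourings of $(u,v)$. Hence every sufficient set has size more than $2m-150>2n/7-151$. \qed

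\end{document}
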